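\documentclass[a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Om{\Omega}
\def\G{\Gamma}
\def\g{\gamma}
\def\p{\partial}
\def\vt{\vartheta}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\fa{\mathfrak{a}}
\def\fD{\mathfrak{D}}
\def\He{\mathcal{H}_\e}
\def\HR{\mathcal{H}_{\mathrm{R}}}
\def\HD{\mathcal{H}_{\mathrm{D}}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Non-periodic alternation of Dirichlet and Robin conditions: a short proof of the uniform resolvent convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem by Borisov, Bunoiu and Cardone gives the rates of uniform resolvent convergence for a magnetic Schr\"odinger operator in a strip, when Dirichlet and Robin conditions alternate frequently and non-periodically and the limit condition is of Robin type. We give a short proof of this theorem and remove a logarithmic factor from the rates. The boundary corrector is the real part of one elementary function that satisfies the Cauchy--Riemann equations up to a small error. No matching of asymptotic expansions is needed. We also give a short proof, with a better rate, for the homogenized Dirichlet condition.
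\end{abstract}

\section{Introduction}

This paper concerns a planar waveguide whose lower wall carries the Dirichlet condition on infinitely many small segments and a Robin condition elsewhere. The segments are spaced at distances of order $\e$, their lengths are of order $\e\eta$, and no periodicity is assumed. The model belongs both to the theory of waveguides with windows and to boundary homogenization. The question is how fast the resolvent converges in operator norms as $\e\to+0$.

For the Laplacian with periodic alternation, the homogenized Dirichlet condition was treated in \cite{BC} and the homogenized Neumann condition in \cite{BBC1}. The non-periodic problem was solved by Borisov, Bunoiu and Cardone \cite{BBC2}. Their main result, \cite[Th.~2.1]{BBC2}, deals with exponentially small segments, which generate an extra term in the Robin coefficient. Later operator estimates cover multi-dimensional alternation \cite{Sh}, arbitrarily placed small Dirichlet parts \cite{B23}, the Neumann sieve \cite{Kh}, and perforation along a curve \cite{BCD}. In the last work the geometry is more general, and the estimate with a corrector has order $\e^{1/2}$ at best, against $\e|\ln\e|$ in \cite{BBC2}.

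The proof in \cite{BBC2} builds a boundary corrector $W$ by matching an outer expansion, a boundary layer, and an inner expansion at each segment. It then uses five auxiliary lemmas on $W$, its derivatives, and Sobolev functions on small sets. Our proof differs in three points. First, $W$ is given by a closed formula: it is the exact periodic solution, whose parameters are allowed to vary from one segment to the next. Second, we never calculate $\Delta W$. Instead we integrate by parts once with an approximate harmonic conjugate of $W$, and this needs only a pointwise bound on first derivatives. Third, $W$ is majorized by a function of one variable. The one-dimensional Sobolev embedding then replaces all estimates on small sets, and this is what removes the logarithm.

Several ingredients are borrowed. The multiplicative form of the corrector and the idea of testing the homogenized equation with $W$ times a test function come from \cite{BBC1}, \cite{BBC2}. The exact periodic solution is due to Gadyl'shin \cite{Ga}; in \cite{BC}, \cite{BBC2} it serves for the homogenized Dirichlet condition. The variables that equalize the spacing of the segments and the varying amplitude of the corrector are taken from \cite{B03}, \cite{BBC2}. The conjugate function is a planar version of the flux corrector of classical homogenization \cite{JKO}. Apart from textbook facts on Sobolev spaces and elliptic equations, everything we use is proved below.

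Section~2 states the problem and the results. Section~3 contains the proof of the main theorem, and Section~4 treats the homogenized Dirichlet condition. The spectral asymptotics obtained in \cite{BBC2} for periodic alternation are not discussed.

\section{Formulation of the problem and the main result}

Let $\Om:=\{x\in\mathbb{R}^2: 0<x_2<\pi\}$, with upper boundary $\G_+$ and lower boundary $\G_-$. For a small $\e>0$ we take an increasing sequence $s_j^\e$, $j\in\mathbb{Z}$, and non-negative\footnote{The sign is left implicit in \cite{BBC2}. What the proof there uses is the bound $|a_j^\pm|\leqslant C\eta$, and this bound is enough here too.} numbers $a_j^\pm=a_j^\pm(\e)$ such that the segments
\[
\g_{\e,j}:=\{x: -\e a_j^-<x_1-\e s_j^\e<\e a_j^+,\ x_2=0\}
\]
have disjoint closures. We put $\g_\e:=\bigcup_j\g_{\e,j}$ and $\G_\e:=\G_-\setminus\overline{\g_\e}$. The assumptions are those of \cite{BBC2}, with positive constants $c_1$, $c_2$ independent of $\e$ and $j$.
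\begin{enumerate}
\item[(A1)] There is a function $\vt=\vt_\e\in C^3(\mathbb{R})$ with
\[
\vt(\e s_j^\e)=\e\pi j,\qquad c_1^{-1}\leqslant\vt'\leqslant c_1,\qquad |\vt''|+|\vt'''|\leqslant c_1.
\]
\item[(A2)] There is $\eta=\eta(\e)>0$ with $2c_2\eta\leqslant a_j^-+a_j^+\leqslant 2\eta$.
\end{enumerate}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm in $L_2(\Om)$, and add the subscript $\G$ for those in $L_2(\G_-)$. The norm in $W_2^k(\Om)$ is $\|\cdot\|_k$, and $\p_k:=\p/\p x_k$. The letter $C$ and the symbol $O(\cdot)$ refer to constants independent of $\e$, of the indices $j$, $n$, and of the functions being estimated.

Let $A=(A_1,A_2)$, $V$, $b$ be real-valued, with $A_k\in W_\infty^1(\Om)$, $V\in L_\infty(\Om)$, $b\in W_\infty^1(\mathbb{R})$. Denote $\nabla_A:=\nabla-\iu A$ and
\begin{gather*}
\mathfrak{h}[u,v]:=(\nabla_A u,\nabla_A v)+(Vu,v)+(bu,v)_\G,
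\\
\fD:=\{v\in W_2^1(\Om): v=0\text{ on }\G_+\},\qquad \fD_\e:=\{v\in\fD: v=0\text{ on }\g_\e\}.
\end{gather*}
The perturbed operator $\He$ is the self-adjoint operator in $L_2(\Om)$ given by the form $\mathfrak{h}$ on $\fD_\e$. Thus it acts as $(\iu\nabla+A)^2+V$, with the Dirichlet condition on $\G_+\cup\g_\e$ and a Robin condition on $\G_\e$.

In the main case there is a constant $K\geqslant0$ such that
\begin{equation}\label{K}
\mu=\mu(\e):=-\frac{1}{\e\ln\eta(\e)}-K\to0,\qquad \e\to+0.
\end{equation}
Since the segments are disjoint, $\eta$ is bounded, so (\ref{K}) implies $\eta\to0$ and $K+\mu>0$. Let $\HR^{(\mu)}$ be the self-adjoint operator given by the form $\mathfrak{h}[u,v]+(K+\mu)(\vt'u,v)_\G$ on $\fD$, and let $\HR^{(0)}$ be the same operator with $\mu$ replaced by zero.

\begin{theorem}\label{thR}
Assume (A1), (A2), and (\ref{K}), and let $W$ be the function defined in (\ref{W}). Then for all sufficiently small $\e$
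\begin{align}
&\|(\He+\iu)^{-1}-(1+W)(\HR^{(\mu)}+\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om)}\leqslant C\e(K+\mu),\label{R1}
\\
&\|(\He+\iu)^{-1}-(\HR^{(\mu)}+\iu)^{-1}\|_{L_2(\Om)\to L_2(\Om)}\leqslant C\e(K+\mu),\label{R2}
\\
&\|(\He+\iu)^{-1}-(\HR^{(0)}+\iu)^{-1}\|_{L_2(\Om)\to L_2(\Om)}\leqslant C\big(\e(K+\mu)+|\mu|\big),\label{R3}
\\
&\|(\He+\iu)^{-1}-(\HR^{(0)}+\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om)}\leqslant C(K+\mu)^{1/2}.\label{R4}
\end{align}
\end{theorem}

In \cite[Th.~2.1]{BBC2} these four estimates are stated for $\mu\geqslant0$, with the larger quantity $\e(K+\mu)|\ln\e(K+\mu)|$ in place of $\e(K+\mu)$. Theorem~\ref{thR} therefore contains that result. Our explicit corrector differs from the one in \cite{BBC2}, but (\ref{R1}) holds for the latter as well, see Remark~\ref{rem}.

In the second case $\e\ln\eta\to0$, and (A2) is replaced by the following assumption.
\begin{enumerate}
\item[(A3)] There are $\eta=\eta(\e)>0$ and a constant $c_3$ with $\eta\leqslant a_j^\pm\leqslant c_3\eta\leqslant\pi/4$.
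\end{enumerate}
Let $\HD$ be the operator given by $\mathfrak{h}$ on the functions in $W_2^1(\Om)$ vanishing on $\p\Om$.

\begin{theorem}\label{thD}
Assume (A1), (A3), and $\e\ln\eta(\e)\to0$. Then for all sufficiently small $\e$
\[
\|(\He+\iu)^{-1}-(\HD+\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om)}\leqslant C\e^{1/2}|\ln\eta|^{1/2}.
\]
\end{theorem}

As $|\ln\eta|\leqslant|\ln\sin\eta|$, this implies the bound $C\e^{1/4}(|\ln\sin\eta|+\cos\eta)^{1/4}$ of \cite[Th.~2.2]{BBC2}. The exponent $1/2$ is known for perforation along a curve \cite[Th.~2.1]{BCD}.

\section{Resolvent convergence: homogenized Robin condition}

Here we prove Theorem~\ref{thR}. We abbreviate
\[
\kappa:=K+\mu,\qquad \delta:=\e\kappa=|\ln\eta|^{-1},\qquad\text{so that}\qquad \eta\leqslant\delta\leqslant C\e.
\]
Let $\fa[u,v]:=\mathfrak{h}[u,v]+\iu(u,v)$. For $f\in L_2(\Om)$ the functions $u_\e:=(\He+\iu)^{-1}f$ and $u:=(\HR^{(\mu)}+\iu)^{-1}f$ are determined by
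\begin{equation}\label{weak}
\fa[u_\e,v]=(f,v),\quad v\in\fD_\e;\qquad\quad \fa[u,v]+\kappa(\vt'u,v)_\G=(f,v),\quad v\in\fD.
\end{equation}

We need three standard facts. First, the trace inequality $\|v\|_\G^2\leqslant2\|v\|\|v\|_1$ on $\fD$ gives $\RE\fa[v,v]\geqslant\frac12\|\nabla v\|^2-C\|v\|^2$, while $\IM\fa[v,v]=\|v\|^2$. Hence
\begin{equation}\label{coer}
\|v\|_1^2\leqslant C\big|\fa[v,v]+q(\vt'v,v)_\G\big|,\qquad v\in\fD,\quad q\geqslant0.
\end{equation}
Second, $A$ and $b+\kappa\vt'$ are bounded and Lipschitz uniformly in $\e$, so the usual elliptic regularity, proved by difference quotients in $x_1$, yields
\begin{equation}\label{reg}
\|u\|_2\leqslant C\|f\|.
\end{equation}
Third, the smooth compactly supported functions on $\overline\Om$ vanishing near $\G_+\cup\overline{\g_\e}$ are dense in $\fD_\e$. (The end points of the segments cause no trouble, since points have zero capacity in the plane.) We call them test functions.

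The first lemma says what is required of a corrector. Let $P$ be the set of end points of the segments $\g_{\e,j}$, and let $Q_n:=[n,n+1]\times[0,\pi]$, $n\in\mathbb{Z}$.

\begin{lemma}\label{lm1}
Let $G=W+\iu Z\in C(\overline\Om)\cap C^2(\overline\Om\setminus P)$, with $W$ and $Z$ real. Suppose that for each fixed $\e$ the function $W$ is bounded and $\sup_n\|\nabla W\|_{L_2(Q_n)}<\infty$. Suppose also that
\begin{gather}
W=-1\quad\text{on }\g_\e,\qquad |\p_1Z-\kappa\vt'|\leqslant C\delta\quad\text{on }\G_\e,\label{G1}
\\
|\p_1G+\iu\p_2G|\leqslant C\delta\quad\text{in }\Om,\label{G2}
\\
|W(x)|\leqslant\delta\,\omega(x_1),\quad\text{where}\quad \int_n^{n+1}\omega^2\,dx_1\leqslant C,\quad n\in\mathbb{Z}.\label{G3}
\end{gather}
Then $\|(1+W)u-u_\e\|_1+\|Wu\|\leqslant C\delta\|f\|$.
\end{lemma}

\begin{proof}
For $g\in W_2^1(\mathbb{R})$ we have
\[
\int_{\mathbb{R}}\omega^2|g|^2\,dx_1\leqslant C\sum_n\max_{[n,n+1]}|g|^2\leqslant C\|g\|_{W_2^1(\mathbb{R})}^2.
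\]
We apply this on horizontal lines and to the trace of $u$, which lies in $W_2^1(\G_-)$. By (\ref{G3}) and (\ref{reg}),
\begin{equation}\label{small}
\|Wv\|\leqslant C\delta\|v\|_1,\quad v\in\fD;\qquad \|Wu\|+\|W\nabla_Au\|+\|Wu\|_\G\leqslant C\delta\|f\|.
\end{equation}
Since $\sum_n\max_{Q_n}|u|^2\leqslant C\|u\|_2^2$, we also have $Wu\in W_2^1(\Om)$. Hence $y:=(1+W)u-u_\e$ belongs to $\fD_\e$.

Let $v$ be a test function and $\phi:=u\overline v$. As $u\,\overline{\nabla_Av}+\overline v\,\nabla_Au=\nabla\phi$, the product rule gives
\begin{gather*}
\fa[Wu,v]+\fa[u,Wv]=2I+\int_\Om\nabla W\cdot\nabla\phi\,dx,
\\
I:=(W\nabla_Au,\nabla_Av)+\big((V+\iu)Wu,v\big)+(bWu,v)_\G.
\end{gather*}
By (\ref{weak}),
\[
\fa[y,v]=\fa[Wu,v]-\kappa(\vt'u,v)_\G,\qquad \fa[u,Wv]=(f,Wv)-\kappa(\vt'Wu,v)_\G.
\]
Therefore
\begin{equation}\label{id}
\fa[y,v]=2I-(f,Wv)+\kappa(\vt'Wu,v)_\G+\bigg(\int_\Om\nabla W\cdot\nabla\phi\,dx-\kappa\int_{\G_\e}\vt'\phi\,dx_1\bigg).
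\end{equation}
The first three terms are bounded by $C\delta\|f\|\|v\|_1$ thanks to (\ref{small}). For the last one we write $\nabla W=F+E$ with $F:=(\p_2Z,-\p_1Z)$. Then $|E|=|\p_1G+\iu\p_2G|$. The field $F$ is divergence free, and its outward normal component on $\G_-$ is $\p_1Z$. So the bracket in (\ref{id}) equals
\[
\int_\Om E\cdot\nabla\phi\,dx+\int_{\G_\e}(\p_1Z-\kappa\vt')\phi\,dx_1.
\]
By (\ref{G1}) and (\ref{G2}) its modulus is at most
\[
C\delta\big(\|\nabla\phi\|_{L_1(\Om)}+\|\phi\|_{L_1(\G_-)}\big)\leqslant C\delta\|u\|_1\|v\|_1.
\]
Thus $|\fa[y,v]|\leqslant C\delta\|f\|\|v\|_1$ for test functions, and by density for all $v\in\fD_\e$. Taking $v=y$ and using (\ref{coer}), we get $\|y\|_1\leqslant C\delta\|f\|$.
\end{proof}

We now construct $G$. For $\IM\zeta\geqslant0$ and $0<\ell\leqslant1/4$ let
\begin{equation}\label{Phi}
\Phi(\zeta,\ell):=\ln\frac{1-t+S}{2},\qquad t:=\E^{2\iu\zeta},\qquad S:=\sqrt{1-t\E^{2\iu\ell}}\,\sqrt{1-t\E^{-2\iu\ell}},
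\end{equation}
all branches being principal. The function $\RE\Phi$ is the periodic solution from \cite{Ga}.

\begin{lemma}\label{lm2}
The function $\Phi$ is continuous, holomorphic in $\zeta$ for $\IM\zeta>0$, and smooth where $S\neq0$. With $\xi:=\RE\zeta$, and uniformly in $\ell$,
\begin{gather}
|\IM\Phi|\leqslant\frac\pi2,\qquad |\RE\Phi|\leqslant\ln2-2\ln|\sin\xi|,\qquad |\p_\zeta\Phi|\leqslant\frac{C}{\IM\zeta},\label{P1}
\\
|\Phi|+|\p_\zeta\Phi|+|\p_\ell\Phi|\leqslant C\qquad\text{if}\quad|\sin\xi|\geqslant1/2.\label{P2}
\end{gather}
For real $\zeta=\xi$,
\begin{equation}\label{P3}
\begin{aligned}
&\RE\Phi=\ln\sin\ell&&\text{if}\quad|\sin\xi|<\sin\ell,
\\
&\IM\Phi=\xi-\pi j-\pi/2&&\text{if}\quad\pi j+\ell<\xi<\pi(j+1)-\ell.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $|t|\leqslant1$, both radicands have non-negative real parts. Hence $\RE S\geqslant0$ and
\[
\RE(1-t+S)\geqslant1-|t|\cos2\xi\geqslant\sin^2\xi,\qquad |1-t+S|\leqslant4.
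\]
This real part is strictly positive: it is clear for $t\neq1$, and $S=2\sin\ell$ for $t=1$. The stated regularity and the first two bounds in (\ref{P1}) follow. The third is the interior gradient estimate for the bounded harmonic function $\IM\Phi$.

If $|\sin\xi|\geqslant1/2$, then $(t,\ell)$ lies in the compact set given by $|t|\leqslant1$, $\pi/3\leqslant\arg t\leqslant5\pi/3$, $0\leqslant\ell\leqslant1/4$. There the radicands do not vanish and $\Phi$ is a smooth function of $(t,\ell)$. As $\p_\zeta=2\iu t\p_t$, we obtain (\ref{P2}).

By periodicity it suffices to check (\ref{P3}) for $0\leqslant\xi\leqslant\pi$. With $\sigma:=\E^{\iu(\xi-\pi/2)}$ we have $1-t=2\sigma\sin\xi$ and $S^2=(1-t)^2+4t\sin^2\ell=4\sigma^2(\sin^2\xi-\sin^2\ell)$. Thus
\[
\E^{\Phi}=\sigma\Big(\sin\xi\pm\sqrt{\sin^2\xi-\sin^2\ell}\Big).
\]
For either sign, the bracket has modulus $\sin\ell$ if $\sin\xi<\sin\ell$, and it is positive if $\sin\xi>\sin\ell$.
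\end{proof}

The function $\theta(x_1):=\vt(x_1)/\e$ maps $\g_{\e,j}$ onto an interval with center $\pi j+m_j$ and half-length $\ell_j$. By (A1) and (A2), $|m_j|\leqslant C\eta$ and $C^{-1}\eta\leqslant\ell_j\leqslant C\eta$. We fix $\chi\in C_0^\infty(-\pi/2,\pi/2)$ with $0\leqslant\chi\leqslant1$ and $\chi=1$ on $[-1,1]$, and interpolate these numbers:
\[
m(x_1):=\sum_jm_j\chi(\theta-\pi j),\qquad \ell(x_1):=\eta+\sum_j(\ell_j-\eta)\chi(\theta-\pi j).
\]
The corrector is
\begin{equation}\label{W}
W:=\RE G,\qquad G:=\lambda\,\Phi(\zeta,\ell),\qquad \zeta:=\theta-m+\iu\theta'x_2,\qquad \lambda:=-\frac{1}{\ln\sin\ell}.
\end{equation}

\begin{lemma}\label{lm3}
For small $\e$ the function $G$ satisfies the hypotheses of Lemma~\ref{lm1}.
\end{lemma}

\begin{proof}
We have $C^{-1}\eta\leqslant\ell\leqslant C\eta$, whence $\lambda^{-1}=\delta^{-1}+O(1)$. Together with $\eta\leqslant\delta\leqslant C\e$ this gives
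\begin{equation}\label{par}
|m'|+|\ell'|\leqslant\frac{C\eta}{\e}\leqslant C,\qquad \lambda=\delta+O(\delta^2),\qquad |\lambda'|=\lambda^2|\ell'|\cot\ell\leqslant\frac{C\delta^2}{\e}\leqslant C\delta.
\end{equation}
Let $\xi:=\RE\zeta=\theta-m$. If $|\theta-\pi j|\leqslant1$ for some $j$, then $m=m_j$ and $\ell=\ell_j$. At all other points $|\sin\xi|\geqslant1/2$. Consequently $m'$, $\ell'$, $\lambda'$ vanish wherever (\ref{P2}) is not available, and $\g_\e$ and $\G_\e$ are the subsets of $\G_-$ on which $|\sin\xi|<\sin\ell$ and $|\sin\xi|>\sin\ell$, respectively.

By (\ref{P3}) we get $W=-1$ on $\g_\e$. On $\G_\e$, by (\ref{P3}) and (\ref{par}),
\[
\p_1Z=\lambda(\theta'-m')+\lambda'\IM\Phi=\kappa\vt'+O(\delta).
\]
This is (\ref{G1}).

Since $(\p_1+\iu\p_2)\zeta=\iu\theta''x_2-m'$, the chain rule gives
\[
\p_1G+\iu\p_2G=\iu\lambda\theta''x_2\,\p_\zeta\Phi+\big(\lambda\ell'\p_\ell\Phi-\lambda m'\p_\zeta\Phi+\lambda'\Phi\big).
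\]
The first term is $O(\delta)$ by (\ref{P1}), because $|\theta''x_2|\leqslant c_1^2\IM\zeta$. The bracket is $O(\delta)$ by (\ref{P2}) and (\ref{par}). This is (\ref{G2}).

By (\ref{P1}), $|W|\leqslant\delta\omega$ with $\omega:=C(1-\ln|\sin\xi|)$. The function $\ln|\sin\xi|$ is periodic and locally square integrable in $\xi$, and $C^{-1}\leqslant\e\xi'\leqslant C$. Changing the variable from $x_1$ to $\xi$, we obtain (\ref{G3}).

Finally, fix $\e$. Then $\ell$ stays away from zero, and so does $1-t+S$, by compactness. Hence $G$ is bounded, and its only singularities are at the points of $P$, where exactly one radicand in (\ref{Phi}) has a simple zero. Thus $|\nabla G|\leqslant C_\e(1+\dist(x,P)^{-1/2})$, and this function is square integrable over $Q_n$ uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thR}]
Lemmas~\ref{lm1} and~\ref{lm3} give (\ref{R1}) and (\ref{R2}). Let $u_0:=(\HR^{(0)}+\iu)^{-1}f$. Then
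\[
\fa[u-u_0,v]+K\big(\vt'(u-u_0),v\big)_\G=-\mu(\vt'u,v)_\G,\qquad v\in\fD.
\]
Hence $\|u-u_0\|_1\leqslant C|\mu|\|f\|$ by (\ref{coer}), and (\ref{R3}) follows from (\ref{R2}).

If $K>0$, then (\ref{R4}) is immediate, as $\|u_\e\|_1+\|u_0\|_1\leqslant C\|f\|$ by (\ref{coer}). If $K=0$, then $\fa[u_0,v]=(f,v)$ for all $v\in\fD$. So $w:=u_\e-u_0$ satisfies $\fa[w,u_\e]=0$ and
\[
\fa[w,w]=-\fa[w,u_0]=-\overline{\fa[u_0,w]}-2\iu(w,u_0)=-(w,f)-2\iu(w,u_0).
\]
By (\ref{coer}) and (\ref{R3}) we get $\|w\|_1^2\leqslant C\|f\|\|w\|\leqslant C\mu\|f\|^2$, which is (\ref{R4}).
\end{proof}

\begin{remark}\label{rem}
Although it is not needed above, Lemma~\ref{lm1} also applies to the corrector of \cite[Sec.~3]{BBC2}. Put $z:=\theta+\iu\theta'x_2$, $z_j:=z-\pi j$, and
\[
J_j:=z_j-m_j+\sqrt{z_j-m_j-\ell_j}\,\sqrt{z_j-m_j+\ell_j}.
\]
In this notation that corrector is the real part of $-\Psi/\ln\ell_0$, where
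\[
\Psi:=\ln(1-\E^{2\iu z})+\sum_j\chi_0\big(\eta^{-1/4}|z_j|\big)\big(\ln J_j-\ln(2\sin z_j)\big).
\]
The cut-off $\chi_0$ equals one on $[0,1/4]$ and zero on $[3/4,\infty)$. The function $\ell_0(x_1)$ is comparable to $\eta$, equals $\ell_j$ for $|\theta-\pi j|\leqslant\pi/4$, and satisfies $|\ell_0'|\leqslant C\eta/\e$.

Where the $j$th cut-off equals one, $\Psi=\ln J_j+\iu(z_j-\pi/2)$. Moreover $|J_j|=\ell_j$ on $\g_{\e,j}$, and $J_j$ is real on $\G_\e$. Where this cut-off varies, the last bracket in $\Psi$ is $O(\eta^{1/2})$ and is real on $\G_-$. Hence $\RE\Psi=\ln\ell_0$ on $\g_\e$, the function $\IM\Psi-\theta$ is locally constant on $\G_\e$, and the derivatives of the cut-offs contribute $O(\eta^{1/4}/\e)=O(1)$ to $\nabla\Psi$. The $z$-derivatives of the three logarithms are $O(1/\IM z)$ where they occur. Finally, $\IM\Psi$ is bounded, and $|J_j|\geqslant\max(\ell_j,|z_j-m_j|)\geqslant|z_j|/C$ gives $|\Psi|\leqslant C(1-\ln|\sin\theta|)$. With these facts in place of Lemma~\ref{lm2}, the computation of Lemma~\ref{lm3} goes through with $m=0$ and $\lambda=-1/\ln\ell_0$. So (\ref{R1}) holds for this corrector too.
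\end{remark}

\section{Resolvent convergence: homogenized Dirichlet condition}

Here we prove Theorem~\ref{thD}. No corrector is needed, only a trace inequality of Poincar\'e type.

\begin{lemma}\label{lm4}
Under (A1) and (A3), $\|v\|_\G^2\leqslant C\e|\ln\eta|\,\|\nabla v\|^2$ for all $v\in\fD_\e$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a test function. Let $(r,\varphi)$ be polar coordinates centered at $(\e s_j^\e,0)$, let $R:=\pi c_1\e$, and let $N_j$ be the $L_2$-norm of $\nabla v$ over the half-disk $r<R$. Denote by $M(r)$ the mean of $v$ over $0<\varphi<\pi$, and put $T(r):=\int_0^\pi|\p_\varphi v|\,d\varphi$. By the Cauchy--Schwarz inequality,
\[
\int_0^RT^2\,\frac{dr}{r}\leqslant\pi N_j^2,\qquad |M(r)-M(r_0)|^2\leqslant\frac{N_j^2}{\pi}\ln\frac{r}{r_0},\quad 0<r_0<r\leqslant R.
\]
The first bound provides $r_0\in(\e\eta/2,\e\eta)$ with $T(r_0)\leqslant CN_j$. For $r<\e\eta$ the function $v$ vanishes at $\varphi=0$, so $|M(r_0)|\leqslant T(r_0)$. Since $|\ln\eta|\geqslant\ln(4/\pi)$, for $\e\eta\leqslant r\leqslant R$ we obtain
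\[
|v(\e s_j^\e+r,0)|^2\leqslant2|M(r)|^2+2T(r)^2\leqslant C|\ln\eta|N_j^2+2T(r)^2.
\]
Hence $\int_0^R|v(\e s_j^\e+r,0)|^2\,dr\leqslant C\e|\ln\eta|N_j^2$. By (A1), the intervals $[\e s_j^\e,\e s_j^\e+R]$ cover $\mathbb{R}$ and the half-disks overlap with bounded multiplicity. Summation over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
Let $u_{\mathrm{D}}:=(\HD+\iu)^{-1}f$. As in (\ref{reg}), $\|u_{\mathrm{D}}\|_2\leqslant C\|f\|$. Green's formula gives $\fa[u_{\mathrm{D}},v]=(f,v)-(\p_2u_{\mathrm{D}},v)_\G$ for $v\in\fD$. The function $w:=u_\e-u_{\mathrm{D}}$ lies in $\fD_\e$, so $\fa[w,w]=(\p_2u_{\mathrm{D}},w)_\G$. By (\ref{coer}) and Lemma~\ref{lm4},
\[
\|w\|_1^2\leqslant C\|f\|\|w\|_\G\leqslant C\e^{1/2}|\ln\eta|^{1/2}\|f\|\|w\|_1.\qedhere
\]
\end{proof}

\end{document}
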